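\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}

\begin{document}
\title{On operator solutions of random linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of linear equations over $\ZZ/q$ defines a nonlocal game, which has a perfect commuting-operator strategy exactly when the system has an operator solution.
A random system in $n$ variables, with $k\geq3$ variables in each equation, loses its classical solutions at a linear number of equations.
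We prove that it keeps an operator solution up to $n^{2-2/k-o(1)}$ equations and has none beyond $n^{2-1/(k-1)+o(1)}$ equations.
The first bound also holds for random $k$-SAT.
It follows from a local-to-global theorem: expansion of the subsystems of bounded size guarantees an operator solution of the whole system.
\end{abstract}
\maketitle

\section{Introduction}
An operator solution of a constraint system assigns operators to the variables so that the operators in each constraint commute and satisfy it.
Cleve--Mittal \cite{CM} introduced this notion to describe perfect quantum strategies for nonlocal games such as the magic square.
For linear systems, Cleve--Liu--Slofstra \cite{CLS} showed that operator solutions on arbitrary Hilbert spaces correspond to perfect commuting-operator strategies.
In the worst case their existence is undecidable \cite{Slo}; see \cite{AKS} for other Boolean constraints.

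A basic question about any notion of satisfiability is how many random constraints it can bear.
For classical solutions of equations modulo $2$, the threshold is linear in the number $n$ of variables \cite{DM,PiSo}.
Bene Watts--Harrow--Kanwar--Natarajan \cite{BHKN} took up the question for entangled players, and pointed out that the usual moment methods are not available there.
They proved that a random $k$-player XOR game with $C_kn$ clauses has no perfect commuting-operator strategy, so for those games entanglement does not change the order of the threshold (see also \cite{BHZ}).

For operator solutions of linear systems, the closest result is due to Slofstra--Zhang \cite{SZ}.
By small cancellation, they proved that an operator solution exists if the hypergraph of the system has girth at least $6$ and each equation has at least $3$ variables, or if both numbers are at least $4$.
A random system with $m$ equations violates these girth conditions with high probability as soon as $m/n\to\infty$.
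To our knowledge, it has remained open whether the threshold for operator solutions is linear.

We show that it is not, and that its exponent is $2-\Theta(1/k)$.
Let $\cL(n,m)$ be the random system over $\ZZ/q$ with $n$ variables and, on average, $m$ equations in $k$ variables each (Definition~\ref{random}).

\begin{thm}[Theorem~\ref{main}]
Fix $k\geq3$, $q\geq2$ and $\varepsilon>0$. The following hold with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item If $m\leq n^{2-2/k-\varepsilon}$, then $\cL(n,m)$ has an operator solution.
\item If $m\geq n^{2-1/(k-1)+\varepsilon}$, then $\cL(n,m)$ has no operator solution.
\end{enumerate}
\end{thm}

For example, random $3$-XOR and random $3$-SAT with $n^{4/3-\varepsilon}$ constraints are satisfiable by operators (Corollary~\ref{sat}).
We do not determine the exact exponent, which we expect to be the one in (2), and we make no claim about finite-dimensional solutions.

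Part (1) comes from a deterministic criterion.

\begin{thm}[Theorem~\ref{local}]
For $k\geq3$ and $\alpha>2/k$ there is a constant $M$ with the following property.
If any $s\leq M$ equations of a linear system involve at least $(k-2+\alpha)s$ variables, then the system has an operator solution.
\end{thm}

Expansion is a familiar source of lower bounds in proof complexity \cite{BW}.
Here it is required only up to a constant size, and it excludes refutations of every length.
This is in the spirit of Gromov's local-to-global principle \cite{Gro} and its applications to random groups and complexes \cite{Oll,BHK}.
However, the commutation relations produce arbitrarily large flat diagrams, so we do not work with the area of a diagram.
We count the distinct relations in it instead, and we use a metric in which every connected piece with few distinct relations has diameter at most one.

Section~2 collects what we need on solution groups, pictures and random systems.
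Section~3 proves the theorems.
Its two main steps are a growth estimate for minimal pictures (Proposition~\ref{growth}) and an induction principle for planar graphs (Proposition~\ref{planar}).
The latter is proved in Section~4.

\section{Preliminaries}
\subsection{Notation and terminology}
We fix integers $k\geq3$ and $q\geq2$, and put $\omega:=\exp(2\pi i/q)$.
A {\it linear system} $\cL$ consists of a finite set $V$ of variables, a family $E$ of $k$-element subsets of $V$, and for each $e\in E$ an equation
\[
\sum_{x\in e}a_{e,x}\,x=b_e\quad\text{over }\ZZ/q,
\]
where each $a_{e,x}\in\{1,\dots,q-1\}$ is prime to $q$.
We also call the set $e$ an equation.
For a family $Y$ of subsets of $V$, we write $V(Y)$ for its union.

\begin{defn}
An {\it operator solution} of $\cL$ is a family $(X_x)_{x\in V}$ of unitary operators on a nonzero Hilbert space such that $X_x^q=1$ for all $x$ and, for each $e\in E$, the operators $X_x$ with $x\in e$ commute and satisfy
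$\prod_{x\in e}X_x^{a_{e,x}}=\omega^{b_e}$.
\end{defn}

\begin{defn}
The system $\cL$ is {\it $(\alpha,M)$-expanding} if
\[
|V(F)|\geq(k-2+\alpha)|F|\quad\text{for all }F\subset E\text{ with }|F|\leq M.
\]
\end{defn}

\subsection{Solution groups}
Order the variables, and consider the following words in letters $g_x$, $x\in V$:
\begin{equation}\label{words}
r_e:=\prod_{x\in e}g_x^{a_{e,x}},\qquad [g_x,g_y],\qquad g_x^q.
\end{equation}
Here $e$ runs over $E$, and $[g_x,g_y]$ is included when $x\neq y$ lie in a common equation.

\begin{defn}[\cite{CLS}]
The {\it solution group} $\Gamma(\cL)$ is generated by the $g_x$ and a central element $J$, subject to $J^q=1$, to $r_e=J^{b_e}$ for $e\in E$, and to the triviality of the other words in \eqref{words}.
\end{defn}

\begin{lem}[\cite{CLS}]\label{order}
If $J$ has order $q$ in $\Gamma(\cL)$, then $\cL$ has an operator solution.
\end{lem}
\begin{proof}
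The $\omega$-eigenspace of $J$ in the regular representation is nonzero and invariant. The $g_x$ act on it as an operator solution.
\end{proof}

\begin{rem}
The converse is immediate. Both conditions are equivalent to the existence of a perfect commuting-operator strategy for the game of $\cL$; see \cite{CLS} for $q=2$ and the introduction of \cite{SZ} for general $q$.
Our proofs do not use the game.
\end{rem}

\subsection{Pictures}
Pictures are the planar duals of van Kampen diagrams \cite{BP}. They were applied to solution groups in \cite{Slo,SZ}.

\begin{defn}
A {\it picture} is a finite graph embedded in the sphere, possibly with loops and multiple edges, whose edges are oriented and labelled by variables, and which satisfies the following condition.
Go counterclockwise around a vertex, and read $g_x$ for an outgoing edge and $g_x^{-1}$ for an incoming edge labelled $x$.
Then the result is, up to cyclic permutation, a word in \eqref{words} or its inverse.
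\end{defn}

According to the three kinds of words, a vertex is an {\it equation vertex}, a {\it crossing} or a {\it power vertex}.
Its {\it type} is the set of labels of its edges, namely $e$, $\{x,y\}$ or $\{x\}$.
As $k\geq3$, the type determines the kind.
An equation vertex which reads $r_e^{\pm1}$ has {\it sign} $\pm1$.
If $s_e$ is the sum of the signs of the vertices of type $e$, then the {\it phase} of the picture is $\sum_es_eb_e\in\ZZ/q$.

We use van Kampen's lemma in the following form (see \cite{BP}).
If a word is freely equal to a product of conjugates of relators and their inverses, then it is read along the boundary of a picture in a disc which has one vertex for each factor.
Closed curves without vertices are always discarded.

\begin{lem}\label{vk}
If $J$ has order less than $q$, then there is a picture with nonzero phase.
\end{lem}
\begin{proof}
The group $\Gamma(\cL)$ is a quotient of the direct product of the free group on the $g_x$ with $\langle J\rangle\cong\ZZ/q$.
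Suppose that $J^c$ lies in the kernel, with $c\neq0$ in $\ZZ/q$.
Then $J^c$ is a product of conjugates of the elements $(r_eJ^{-b_e})^{\pm1}$, $[g_x,g_y]^{\pm1}$ and $g_x^{\pm q}$.
The projection of this product to the free group is trivial, so van Kampen's lemma gives a picture of phase $-c$.
\end{proof}

An {\it $x$-strand} is a connected component of the subgraph formed by the edges labelled $x$ and their endpoints.
Every vertex whose type contains $x$ lies on exactly one $x$-strand.
The {\it strand graph} is the bipartite graph which joins each strand to the equation vertices on it.

A picture with nonzero phase is {\it minimal} if, among all such pictures, it has the least number of equation vertices and, subject to that, the least number of vertices.

\begin{lem}\label{minimal}
Let $P$ be a minimal picture.
\begin{enumerate}
\item The strand graph is connected. In particular, every strand contains an equation vertex, and $P$ is connected.
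\item If all equation vertices on an $x$-strand have the same type $e$, then the strand contains a crossing of type $\{x,y\}$ with $y\notin e$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The equation vertices of some component of the strand graph make a nonzero contribution to the phase.
Erase the strands and equation vertices of all other components.
A crossing which loses one of its two strands becomes an interior point of an edge.
The result is a picture with nonzero phase, so by minimality nothing was erased.

(2) Let $\sigma$ be the strand, and suppose that the types of all its vertices are contained in $e$.
Let $s$ be the sum of the signs of its equation vertices.
For $y\in e$, the total exponent of $g_y$ in the words of the vertices of $\sigma$ is congruent to $a_{e,y}s$ modulo $q$.
For $y=x$ this total is zero, because each edge of $\sigma$ contributes opposite exponents at its two ends.
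Hence $s\equiv0\pmod q$.

Take a thin closed disc around a spanning tree of $\sigma$.
Its boundary word involves only the $g_y$ with $y\in e$, and by the above each of them has total exponent divisible by $q$.
So this word is trivial in the abelian group $(\ZZ/q)^e$, and we can refill the disc using only crossings and power vertices.
The phase changes by $-sb_e=0$, and by (1) at least one equation vertex disappears.
This contradicts minimality.
\end{proof}

\begin{lem}\label{many}
Suppose that $\cL$ is $(\alpha,M)$-expanding with $\alpha>2/k$.
Then the equation vertices of a picture with nonzero phase have more than $M$ distinct types.
\end{lem}
\begin{proof}
The set $F:=\{e\in E\mid s_e\not\equiv0\bmod q\}$ is nonempty.
Summing the exponents of $g_x$ over all vertices gives $\sum_{e\ni x}a_{e,x}s_e\equiv0\pmod q$.
Thus no variable lies in exactly one member of $F$, and $|V(F)|\leq k|F|/2$.
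Since $k-2+\alpha>k/2$, we must have $|F|>M$.
\end{proof}

\subsection{Random systems}
\begin{defn}\label{random}
Let $V=\{1,\dots,n\}$ and $m\leq\binom nk$.
Fix any admissible coefficients $a_{e,x}$ for all $k$-element sets $e$, for instance $a_{e,x}=1$.
The random system $\cL(n,m)$ contains each $e$ with probability $p:=m/\binom nk$, and each $b_e$ is uniform in $\ZZ/q$. All these choices are independent.
\end{defn}

An event holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{lem}\label{expansion}
Fix $\alpha,\varepsilon>0$ and $M$.
If $m\leq n^{2-\alpha-\varepsilon}$, then $\cL(n,m)$ is $(\alpha,M)$-expanding with high probability.
\end{lem}
\begin{proof}
We have $p=O(n^{-(k-2+\alpha+\varepsilon)})$.
For fixed $s\geq1$ and $u$, there are $O(n^u)$ families of $s$ sets of size $k$ whose union has size $u$.
If $u<(k-2+\alpha)s$, the expected number of them contained in $E$ is $O(n^up^s)=O(n^{-\varepsilon})$.
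Only boundedly many pairs $(s,u)$ have to be considered.
\end{proof}

\section{Operator solutions of random systems}
This section is devoted to the following theorem.

\begin{thm}\label{main}
Fix $\varepsilon>0$.
\begin{enumerate}
\item If $m\leq n^{2-2/k-\varepsilon}$, then with high probability $\cL(n,m)$ has an operator solution, and so does every linear system with the same family $E$.
\item If $m\geq n^{2-1/(k-1)+\varepsilon}$, then with high probability $\cL(n,m)$ has no operator solution.
\end{enumerate}
\end{thm}

\subsection{Dense systems}
An operator which commutes with $k-1$ of the operators in an equation also commutes with the remaining one, since the coefficients are units.
In a dense system this rule spreads commutation to all pairs.

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Put $\gamma:=(k-2)/(k-1)$. We may assume $\varepsilon<1-\gamma$, and we have $p\geq n^{1+\gamma-k+\varepsilon}$.
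Let $r:=\lceil3/\varepsilon\rceil+2$.
We can couple $E$ with independent random families $E_1,\dots,E_r\subset E$, each of which contains every $k$-set independently with probability $p/r$.
Below, $c$ denotes positive constants which depend only on $k$ and $\varepsilon$.

Fix a variable $x$.
Let $C_1$ be the set of variables which share an equation of $E_1$ with $x$.
Let $C_{j+1}$ consist of $C_j$ and all $y$ for which some $e\in E_{j+1}$ satisfies $e\setminus C_j=\{y\}$.
In every operator solution, $X_x$ commutes with $X_y$ for all $y\in C_r$.

Split $V\setminus\{x\}$ into two nearly equal parts.
For $y$ in the first part, consider the $k$-sets which consist of $x$, $y$ and $k-2$ elements of the second part.
These families are disjoint for different $y$, and each meets $E_1$ with probability at least $cn^{\gamma-1+\varepsilon}$.
By the Chernoff bound, $|C_1|\geq n^\gamma$ with probability $1-o(1/n)$.

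Now condition on $E_1,\dots,E_j$, and suppose that $s:=|C_j|\geq n^\gamma$.
The variables outside $C_j$ enter $C_{j+1}$ independently, each with probability at least
\[
1-\exp(-cps^{k-1})\geq1-\exp(-cn^{\varepsilon-1}s).
\]
If $s\leq n^{1-\varepsilon/2}$, the expected number of new variables is at least $csn^{\varepsilon/2}$, so $|C_{j+1}|\geq sn^{\varepsilon/3}$ with probability $1-o(1/n)$.
If $s>n^{1-\varepsilon/2}$, then $C_{j+1}=V$ with probability $1-o(1/n)$.
Therefore $C_r=V$ with probability $1-o(1/n)$.

By a union bound over $x$, with high probability all operators in every operator solution commute.
Commuting operators of finite order have a common eigenvector, and their eigenvalues on it give a classical solution.
Given $E$, a classical solution exists with probability at most $q^{n-|E|}$, and $|E|\geq2n$ with high probability.
\end{proof}

\subsection{Expanding systems}
\begin{thm}\label{local}
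For every $\alpha>2/k$ there is $M=M(k,\alpha)$ such that $J$ has order $q$ in $\Gamma(\cL)$ for every $(\alpha,M)$-expanding system $\cL$.
In particular, such a system has an operator solution.
\end{thm}

We may assume $\alpha\leq1$. Define
\begin{gather*}
\eta:=\frac{\alpha k}{2}-1>0,\qquad \ell:=\lceil2/\eta\rceil,\qquad A:=k^3\Bigl(\frac{5k}{\eta}+1\Bigr),\qquad \Delta:=\lceil2kA\rceil,\\
\theta:=1+\frac1\Delta,\qquad L:=k\ell\Delta+1,\qquad K:=32L\sum_{j\geq0}(2j+3)\theta^{-j-1}.
\end{gather*}
Choose a positive integer $N$ with
\begin{equation}\label{choice}
3K(2N+1)<\theta^N,
\end{equation}
and put $M:=\lceil3K(2N+1)\rceil$. Note that $K\geq6L$ and $M\geq\max\{\ell,3\}$.

Suppose that $\cL$ is $(\alpha,M)$-expanding and that $J$ has order less than $q$.
By Lemma~\ref{vk} there is a minimal picture $P$, which we fix until we reach a contradiction.
For a set $W$ of vertices of $P$, let $T(W)$ be the set of their types, and put $t(W):=|T(W)|$.
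Let $\partial W$ be the set of vertices outside $W$ which have a neighbour in $W$.

\begin{defn}
A {\it patch} is the vertex set $S$ of a connected subgraph of $P$ with $t(S)\leq L$.
Fix a vertex $o$.
The {\it height} $h(v)$ of a vertex $v$ is the least $j$ for which there are vertices $o=v_0,v_1,\dots,v_j=v$ such that any two consecutive ones lie in a common patch.
We write
\[
W[i,j]:=\{v\in W\mid i\leq h(v)\leq j\}.
\]
\end{defn}

The endpoints of an edge form a patch and $P$ is connected, so all heights are finite.
Heights in a patch differ by at most one.
There is no bound on the number of vertices in a patch.

\begin{lem}\label{paths}
For each vertex $v$ there is a path $Q_v$ in $P$ from $v$ to $o$ such that $t(Q_v[i,i])\leq2L$ for all $i$.
\end{lem}
\begin{proof}
For $v=o$ take the trivial path.
Otherwise take $o=v_0,\dots,v_j=v$ with $j=h(v)$, and patches $S_i\ni v_{i-1},v_i$.
Then $h(v_i)=i$, so each vertex of $S_i$ has height $i-1$ or $i$.
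Thus at most two of these patches contain vertices of a given height, and any path from $v$ to $o$ in their union will do.
\end{proof}

The next proposition says that the number of types grows by a fixed factor with each unit of height, up to an error which comes from the boundary.

\begin{prop}\label{growth}
Let $W$ be a set of vertices and let $i\leq j$. If $t(W[i,j])\leq M$, then
\[
t(W[i-1,j+1])\geq\theta\,t(W[i,j])-t\bigl((\partial W)[i-1,j+1]\bigr).
\]
\end{prop}
\begin{proof}
Put
\[
Y:=T(W[i,j]),\quad Y':=T(W[i-1,j+1])\setminus Y,\quad Y'':=T\bigl((\partial W)[i-1,j+1]\bigr).
\]
The assertion is equivalent to
\begin{equation}\label{goal}
|Y|\leq\Delta(|Y'|+|Y''|).
\end{equation}
Call a variable of $V(Y)$ {\it bad} if it lies in a member of $Y'\cup Y''$ or in more than $\Delta$ members of $Y$, and {\it good} otherwise.
Every type has at most $k$ elements, so the number $\beta$ of bad variables satisfies
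\begin{equation}\label{bad}
\beta\leq k(|Y'|+|Y''|)+\frac{k|Y|}{\Delta}.
\end{equation}
We shall prove $|Y|\leq A\beta$. We begin by following paths with good labels.

\begin{lem}\label{follow}
Let $Z$ be a set of at most $k\ell$ good variables.
If a path starts in $W[i,j]$ and all its edges have labels in $Z$, then all its vertices lie in $W$ and have types in $Y$.
\end{lem}
\begin{proof}
Let $v_0,v_1,\dots$ be the path, and assume the claim for $v_0,\dots,v_{r-1}$, where $r\geq1$.
Their types are members of $Y$ which meet $Z$, and there are at most $k\ell\Delta=L-1$ such members.
So $\{v_0,\dots,v_r\}$ is a patch, and $i-1\leq h(v_r)\leq j+1$.
The vertex $v_r$ lies in $W\cup\partial W$.
Its type contains a good variable, and hence is not in $Y'\cup Y''$.
It follows that $v_r\in W$ and that its type is in $Y$.
\end{proof}

Let $F\subset Y$ be the set of types of equation vertices of $W[i,j]$.
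For each two-element member of $Y$, choose an equation of $\cL$ which contains it.
Let $F'$ be the set of chosen equations which are not in $F$.
Split $F$ into {\it components} by joining two equations when they share a variable.

\begin{lem}\label{structure}
The following hold.
\begin{enumerate}
\item Every good variable lies in $V(F)$.
\item A good variable which lies in exactly one member of $F$ lies in $V(F')$.
\item A component of $F$ with at most $\ell$ equations involves a bad variable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be good. Some $x$-strand $\sigma$ meets $W[i,j]$, and by Lemma~\ref{follow} all vertices of $\sigma$ have types in $Y$.
By Lemma~\ref{minimal} (1), one of them is an equation vertex. This proves (1).

If $e$ is the only member of $F$ containing $x$, then all equation vertices of $\sigma$ have type $e$.
By Lemma~\ref{minimal} (2), there is $\{x,y\}\in Y$ with $y\notin e$.
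The equation chosen for this pair contains $x$ and differs from $e$, so it belongs to $F'$. This proves (2).

Suppose that $F_0$ is a component with at most $\ell$ equations and that all variables of $Z:=V(F_0)$ are good.
Take a vertex of $W[i,j]$ with type in $F_0$, and let $\Omega$ be the set of vertices which can be reached from it along edges with labels in $Z$.
By Lemma~\ref{follow}, the type of an equation vertex of $\Omega$ lies in $F$. It meets $Z$, so it lies in $F_0$.
Hence every strand through such a vertex is contained in $\Omega$.
Since the strand graph is connected, $\Omega$ contains all equation vertices of $P$.
They then have at most $\ell\leq M$ types, contrary to Lemma~\ref{many}.
\end{proof}

We now count. Put
\[
s:=|F|,\qquad u:=|V(Y)|,\qquad u':=|V(F)|,
\]
and put $d_f:=|f\cap V(Y)|\geq2$ for $f\in F'$.
Since $|F|+|F'|\leq|Y|\leq M$, expansion gives
\[
u+\sum_{f\in F'}(k-d_f)\geq|V(F\cup F')|\geq(k-2+\alpha)(s+|F'|),
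\]
that is,
\begin{equation}\label{count}
u\geq(k-2+\alpha)s+\sum_{f\in F'}(d_f-2+\alpha).
\end{equation}
In particular $|F\cup F'|\leq u/\alpha\leq ku/2$.
Each member of $Y$ is a singleton, a member of $F$, or a pair inside a member of $F\cup F'$. Hence
\begin{equation}\label{types}
|Y|\leq u+k^2|F\cup F'|\leq k^3u.
\end{equation}

Counting incidences, at least $2u'-ks$ variables lie in exactly one member of $F$.
So Lemma~\ref{structure} (2) gives $\sum_fd_f\geq2u'-ks-\beta$.
Lemma~\ref{structure} (1) gives $u\leq u'+\beta$.
Also $d_f-2+\alpha\geq\alpha d_f/2$, because $d_f\geq2$.
Substituting these into \eqref{count}, we obtain
\[
u'+\beta\geq(k-2+\alpha)s+\frac\alpha2(2u'-ks-\beta),
\]
and therefore
\begin{equation}\label{lower}
(1-\alpha)u'+\frac32\beta\geq\Bigl(k-2+\alpha-\frac{\alpha k}2\Bigr)s=\bigl((1-\alpha)(k-1)+\eta\bigr)s.
\end{equation}
On the other hand, a component with $s_0$ equations involves at most $(k-1)s_0+1$ variables, and by Lemma~\ref{structure} (3) there are at most $s/\ell+\beta$ components. Thus
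\begin{equation}\label{upper}
u'\leq(k-1)s+\frac s\ell+\beta.
\end{equation}
From \eqref{lower} and \eqref{upper} we get $\eta s\leq s/\ell+5\beta/2$, so $s\leq5\beta/\eta$.
Then $u\leq ks+\beta\leq(5k/\eta+1)\beta$, and \eqref{types} gives $|Y|\leq A\beta$.
By \eqref{bad} and $\Delta\geq2kA$,
\[
|Y|\leq\frac\Delta2(|Y'|+|Y''|)+\frac{|Y|}2,
\]
which is \eqref{goal}.
\end{proof}

We combine this estimate with an induction principle, which is where planarity enters.
Its proof is independent of linear systems and is postponed to the Appendix.

\begin{prop}\label{planar}
Let $P$ be a finite connected planar graph with at least three vertices, let $o$ be a vertex, and for each vertex $v$ let $Q_v$ be a path from $v$ to $o$.
Call a set of vertices {\it $j$-covered} if it lies in the union of at most $j$ of these paths.
Let $\cW$ be a family of sets of vertices which contains the empty set and has the following property.
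\begin{itemize}
\item[$(\ast)$] If $W=W_1\cup W_2\cup R$, where $W_1,W_2\in\cW$, the set $R$ is $3$-covered and $\partial W$ is $8$-covered, then $W\in\cW$.
\end{itemize}
Then the set of all vertices of $P$ belongs to $\cW$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{local}]
The minimal picture $P$ is connected, and by Lemma~\ref{many} it has at least three vertices.
We apply Proposition~\ref{planar} with the paths of Lemma~\ref{paths} and the family
\[
\cW:=\{W\mid t(W[i,i])\leq K\text{ for all }i\}.
\]

Let $W$ be as in $(\ast)$.
At each height, $W$ has at most $2K+6L\leq3K$ types, and $\partial W$ has at most $16L$ types.
Fix $i$ and put $y_j:=t(W[i-j,i+j])$.
For $0\leq j\leq N$ we have $y_j\leq3K(2j+1)\leq M$.
Proposition~\ref{growth} gives
\[
y_{j+1}\geq\theta y_j-16L(2j+3)\qquad(0\leq j<N).
\]
Divide by $\theta^{j+1}$ and sum over $j$. By \eqref{choice} and the definition of $K$,
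\[
y_0\leq\theta^{-N}y_N+16L\sum_{j\geq0}(2j+3)\theta^{-j-1}<1+\frac K2\leq K.
\]
Thus $W\in\cW$, and $(\ast)$ holds.

It follows that the set $W$ of all vertices belongs to $\cW$.
For this set $\partial W$ is empty, so the same computation with $i=0$ gives $y_0\leq\theta^{-N}y_N<1$.
But $y_0=t(\{o\})=1$.
This contradiction shows that $J$ has order $q$, and Lemma~\ref{order} provides an operator solution.
\end{proof}

\subsection{Sparse systems}
\begin{proof}[Proof of Theorem~\ref{main} (1)]
Put $\alpha:=2/k+\varepsilon/2$, and take $M$ from Theorem~\ref{local}.
By Lemma~\ref{expansion}, with high probability $\cL(n,m)$ is $(\alpha,M)$-expanding.
This property depends only on $E$, so Theorem~\ref{local} applies for all coefficients and right-hand sides.
\end{proof}

A random $k$-SAT formula is obtained from the same random family $E$ by placing on each $e\in E$ a clause with independent uniform signs.
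An operator solution of a formula consists of self-adjoint unitaries $X_x$ such that, for each clause, its operators commute and their joint spectrum omits the falsifying assignment.

\begin{cor}\label{sat}
With high probability, a random $k$-SAT formula has an operator solution if $m\leq n^{2-2/k-\varepsilon}$, and has none if $m\geq n^2\log n$.
\end{cor}
\begin{proof}
Replace each clause by the parity equation on its variables which its falsifying assignment violates.
An operator solution of these equations is one of the formula, so the first statement follows from Theorem~\ref{main} (1) with $q=2$.

If $m\geq n^2\log n$, a given pair of variables lies in no clause with probability at most $\exp\bigl(-p\binom{n-2}{k-2}\bigr)\leq n^{-6}$.
So with high probability all operators must commute, and an operator solution yields a classical one.
Given $E$, the latter exists with probability at most $2^n(1-2^{-k})^{|E|}$, and $|E|\geq m/2$ with high probability.
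\end{proof}

\begin{rem}
By Lemma~\ref{expansion} and Theorem~\ref{main} (2), the conclusion of Theorem~\ref{local} fails for every $\alpha<1/(k-1)$.
Thus the constant $2/k$ is within a factor of two of the best possible.
\end{rem}

We expect that the spreading of commutation is the only obstruction.

\begin{conj}
Theorem~\ref{local} holds for every $\alpha>1/(k-1)$. Consequently, the threshold for operator solutions of $\cL(n,m)$ is $m=n^{2-1/(k-1)+o(1)}$.
\end{conj}

\section{Appendix}
\subsection{Admissible discs}
The argument adapts the decompositions of planar graphs by Sperner's lemma due to Pilipczuk--Siebertz \cite{PiSi} and Dujmovi\'c--Joret--Micek--Morin--Ueckerdt--Wood \cite{DJ}.
Our paths $Q_v$ may cross one another, so we cut along one path at a time.

We keep the notation of Proposition~\ref{planar}.
Delete loops and repeated edges from $P$, which affects neither the vertex sets of the $Q_v$ nor the sets $\partial W$.
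Then add edges to obtain a simple triangulation $G$ of the sphere with the same vertices.
A {\it disc} is the closure $D$ of one side of a cycle $C$ of $G$.
We write $W(D)$ for the set of vertices in its interior.
An {\it arc} is a set of consecutive vertices of $C$.

\begin{defn}
A disc $D$ is {\it admissible} if $o\notin W(D)$ and the vertices of its boundary cycle can be partitioned into at most four arcs, each of which is $2$-covered.
\end{defn}

If $D$ is admissible, then $\partial W(D)$ lies on the boundary cycle and is $8$-covered.
A single vertex $v$ is covered by $Q_v$, so the condition on arcs is automatic for cycles of length at most four.

\begin{lem}\label{split}
Let $D$ be an admissible disc with $W(D)\neq\emptyset$.
Then there are admissible discs $D_1,D_2$, each with fewer faces than $D$, and a $2$-covered set $R$ such that
\[
W(D)=W(D_1)\cup W(D_2)\cup R.
\]
\end{lem}
\begin{proof}
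Let $C$ be the boundary cycle. Suppose first that $C$ has length three.
Take an edge $vw$ of $C$, and let $z$ be the third vertex of the face of $D$ on this edge.
Since $G$ is simple and $D$ is not a face, $z\in W(D)$.
The path $vzw$ cuts $D$ into discs with boundaries of lengths three and four, and we take $R=\{z\}$.

Now let $C$ have length at least four.
After subdividing, we have exactly four nonempty $2$-covered arcs $A_1,A_2,A_3,A_4$, in cyclic order.
For a vertex $v$ of $D$, let $Q'_v$ be the initial segment of $Q_v$ up to its first vertex on $C$.
It exists because $o\notin W(D)$, and it lies in $D$.
Give $v$ the colour $i$ if $Q'_v$ ends in $A_i$.
In particular, the vertices of $A_i$ have colour $i$.

Exactly one edge of $C$ has the colours $1$ and $2$ at its ends.
Every other edge of $D$ with these colours lies on two faces of $D$.
So some face of $D$ has an odd number of such edges, and its colours are $\{1,2,3\}$ or $\{1,2,4\}$.
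Hence $D$ has an edge $vw$ with colours $\{1,3\}$ or $\{2,4\}$.
After renumbering the arcs cyclically, we may assume that $v$ has colour $1$ and $w$ has colour $3$.

The reverse of $Q'_v$, the edge $vw$ and $Q'_w$ form a walk in $D$ from $A_1$ to $A_3$, in which only the first and last vertices lie on $C$.
This walk contains a path with the same ends.
The path is not an edge of $C$, since $A_2$ and $A_4$ are nonempty.
It therefore cuts $D$ into two discs $D_1,D_2$ with fewer faces.
The set $R$ of its inner vertices lies in $Q_v\cup Q_w$.
The boundary of each $D_i$ consists of a part of $A_1$, one of $A_2$ and $A_4$, a part of $A_3$, and the possibly empty arc $R$.
So both discs are admissible.
\end{proof}

\subsection{The proof of Proposition~\ref{planar}}
We claim that $W(D)\in\cW$ for every admissible disc $D$, and argue by induction on the number of faces.
If $W(D)$ is empty, the claim holds by assumption.
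Otherwise it follows from Lemma~\ref{split}, the induction hypothesis and $(\ast)$.

Finally, choose a face of $G$ incident with $o$.
Let $R$ be the set of its three vertices, and let $D$ be the closure of its complement.
Then $D$ is admissible and $R$ is $3$-covered.
The set $W$ of all vertices equals $W(D)\cup\emptyset\cup R$, and $\partial W$ is empty.
By $(\ast)$, it belongs to $\cW$.
\qed

\end{document}
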